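\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{nonothm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

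\begin{document}

\title{Frucht's theorem for compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact quantum group is the quantum automorphism group of a finite quantum graph if and only if its Hopf $*$-algebra is finitely presented. The graph can be chosen simple, connected and regular, on a single matrix algebra, and it can be chosen tracial exactly in the Kac case. This extends the quantum Frucht theorem of Brannan, Gromada, Matsuda, Skalski and Wasilewski from finite quantum groups to the largest possible class, and answers a question of theirs. With connected locally finite quantum graphs we realise every compact quantum group that has countably many irreducible representations. For finite quantum groups we reduce the size of the graph from quadratic to linear in the order.
\end{abstract}

\subjclass[2020]{Primary 46L89; Secondary 05C25, 20G42}
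\keywords{Quantum graph; quantum automorphism group; Frucht's theorem; finite presentation}

\maketitle

\section{Introduction and motivation}

Frucht \cite{Fru39} proved that the automorphism groups of finite graphs are precisely the finite groups. The corresponding problem for quantum symmetries is wider, because the quantum automorphism group of a finite graph is a compact quantum group which is often infinite. It also requires more graphs: Banica and McCarthy \cite{BM22} showed that even some finite quantum permutation groups are not quantum automorphism groups of classical graphs. Brannan, Gromada, Matsuda, Skalski and Wasilewski removed this obstruction by passing to quantum graphs.

\begin{nonothm}[{\cite[Theorem 5.5]{BGMSW25}}]
Each finite quantum group is isomorphic to the quantum automorphism group of some finite, undirected, tracial quantum graph.
\end{nonothm}

In the introduction of \cite{BGMSW25} they leave open whether the same holds for all compact matrix quantum groups. Our main result determines exactly which quantum groups occur. We write $\cO(\G)$ for the Hopf $*$-algebra of a compact quantum group $\G$.

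\begin{thmx}[Theorem \ref{thm:main}]\label{thmA}
For a compact quantum group $\G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\G$ is the quantum automorphism group of a finite quantum graph;
\item[(ii)] the algebra $\cO(\G)$ is finitely presented;
\item[(iii)] $\G$ is the quantum automorphism group of a simple, connected, regular quantum graph on a full matrix algebra.
\end{enumerate}
When these hold, the graph in \textup{(i)} or \textup{(iii)} can be chosen tracial if and only if $\G$ is of Kac type.
\end{thmx}

So the question has a negative answer: the dual of the lamplighter group is a counterexample. The implication (i)$\Rightarrow$(ii) is immediate, however, and the content of the theorem is that nothing else goes wrong. All compact Lie groups occur, and so do the duals of all finitely presented groups, the free orthogonal and unitary quantum groups, and $SU_q(n)$. Statement (iii) strengthens the theorem above even for finite $\G$, since the graphs built in \cite{BGMSW25} have many matrix blocks and are irregular by design.

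We keep the two-step plan of \cite{BGMSW25}, which first realises $\G$ by a family of graphs and then merges the family into one graph. Both steps need different constructions. An infinite $\G$ has no finite Cayley graph, so we let it act by conjugation on the operators on a truncated Fock space. A graph made of creation operators then records the multiplication of $\cO(\G)$ up to the degree of its relations. This step is a concrete instance of Woronowicz's Tannaka--Krein reconstruction \cite{Wor88}. The resulting graphs are irregular and may have loops, so the merging procedure of \cite[Theorem 5.4]{BGMSW25} does not apply to them. We attach each of them, and its complement, to a unitary in an auxiliary matrix algebra, and we make that algebra rigid by counting triangles.

Several special families were realised before. Classical graphs give all finite groups and the duals of all solution groups \cite{RS22,DRS23}. The latter fact underlies the undecidability results of van Dobben de Bruyn and Slofstra \cite{DS26}, who treat quantum automorphism groups of classical graphs as finitely presented algebras. On a single matrix algebra, the quantum automorphism groups of graphs on $M_2$ were determined in \cite{Mat22}, and generic operator systems were shown to have no quantum symmetry in \cite{CSW25}.

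Rollier \cite{Rol24} constructed quantum automorphism groups of connected locally finite quantum graphs, and \cite[Remark 5.7]{BGMSW25} indicates how to realise discrete quantum groups in this way. For such graphs the question above has a positive answer.

\begin{thmx}[Theorem \ref{thm:infinite}]\label{thmB}
Every compact quantum group $\G$ with $\Irr(\G)$ countable is the quantum automorphism group of a simple, connected, locally finite quantum graph. For a compact matrix quantum group the graph can be chosen of bounded degree.
\end{thmx}

Countability is necessary here, as such a graph has only countably many blocks. Our last result returns to a finite quantum group of order $n=\dim C(\G)$. The graph of \cite{BGMSW25} has at least $n(2n-1)$ vertices, where the number of vertices means the dimension of the underlying algebra. We prove an analogue of Babai's linear bound \cite{Bab74}.

\begin{thmx}[Theorem \ref{thm:linear}]\label{thmC}
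Every finite quantum group of order $n\geq4$ is the quantum automorphism group of a simple, connected, tracial quantum graph with $4n$ vertices.
\end{thmx}

We do not claim that this bound is optimal, and we do not treat non-compact quantum groups.

Section \ref{sec:prelim} fixes the notation. The two steps of the proof of Theorem \ref{thmA} occupy Sections \ref{sec:coloured} and \ref{sec:merge}. The latter ends with examples, and with a proof that the degree in (iii) admits no universal bound in the tracial setting. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec:infinite} and \ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum sets and adjacency matrices}

General references are \cite{MRV18,Daw24,Was24}. A \emph{finite quantum set} $\X$ is a finite-dimensional C*-algebra $C(\X)$ together with a \emph{$1$-form} $\psi$. This is a faithful positive functional such that the multiplication $m$ satisfies $mm^*=I$ for the inner product $\langle x,y\rangle=\psi(x^*y)$. We denote the resulting Hilbert space by $\ell^2(\X)$, and call $\X$ \emph{tracial} if $\psi$ is a trace. The finite quantum sets of \cite{BGMSW25} are the tracial ones.

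The \emph{Schur product} of two linear maps between quantum sets is $S\bullet T=m(S\otimes T)m^*$. It satisfies $(S\bullet T)^*=S^*\bullet T^*$. It is computed blockwise on direct sums and factorwise on tensor products. An \emph{adjacency matrix} on $\X$ is a $*$-preserving linear map $A\colon C(\X)\to C(\X)$ with $A\bullet A=A$, and $(\X,A)$ is then a \emph{quantum graph}. Adjacency matrices are completely positive \cite[Proposition 2.23]{Mat22}. The identity $I$ and the map $J=\psi(\cdot)1$ are examples. Since $J$ is the unit for $\bullet$, the complement $J-A$ is an adjacency matrix whenever $A$ is.

We call $A$ \emph{reversible} if $A^*$ is also an adjacency matrix, which is automatic in the tracial case. The graph is \emph{undirected} if $A=A^*$, and \emph{simple} if moreover $A\bullet I=0$. An undirected graph is \emph{regular} if $A(1)$ is a scalar. It is \emph{connected} if $A$ is irreducible (see \cite{CGW25}), that is, if $0$ and $1$ are the only projections $q$ with
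\begin{equation}\label{eq:conn}
(1-q)A(q)(1-q)=0.
\end{equation}

For an operator $a$ we write $\Ad a$ for the map $x\mapsto axa^*$. The following computation is standard.

\begin{lem}\label{lem:kraus}
Let $H$ be a finite-dimensional Hilbert space, and let $Q\in B(H)$ be positive and invertible, with $\tau=\Tr(Q^{-1}\cdot)$ a state. Then $\psi=\Tr(Q\,\cdot)$ is a $1$-form, and for $a,b\colon H\to K$ we have
\begin{equation}\label{eq:schur}
(\Ad a\bullet\Ad b)(x)=\tau(a^*b)\,axb^*,\qquad x\in B(H).
\end{equation}
If $a_1,\dots,a_l\in B(H)$ satisfy $\tau(a_i^*a_j)=\delta_{ij}$ and $Qa_i=\lambda_ia_iQ$ with $\lambda_i>0$, then $\sum_i\Ad a_i$ is a reversible adjacency matrix.
\end{lem}

\begin{proof}
If $Q=\sum_kq_ke_{kk}$, then $m^*(e_{ij})=\sum_kq_k^{-1}e_{ik}\otimes e_{kj}$. This gives $mm^*=I$ and \eqref{eq:schur}, so $\sum_i\Ad a_i$ is an adjacency matrix. From $a_i^*Q=\lambda_iQa_i^*$ we get $(\Ad a_i)^*=\lambda_i\Ad(a_i^*)$, which is $*$-preserving.
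\end{proof}

\subsection{Quantum automorphism groups}

An \emph{action} of a compact quantum group $\Hb$ on $\X$ is a unital $*$-homomorphism $\beta\colon C(\X)\to C(\X)\otimes\cO(\Hb)$ which is a coaction and preserves $\psi$. An element $x$ is \emph{fixed} if $\beta(x)=x\otimes1$. A linear map $T$ \emph{commutes} with $\beta$ if $(T\otimes\id)\beta=\beta T$.

An action is a unitary representation on $\ell^2(\X)$ for which the multiplication and the unit are intertwiners. Hence the maps commuting with $\beta$ form a linear space which contains $I$ and $J$ and is closed under composition, adjoints and Schur products. The fixed elements form a unital $*$-subalgebra, which all these maps preserve. We use these facts without further comment.

Given adjacency matrices $A_1,\dots,A_n$ on $\X$, there is a compact quantum group
\[
\Qut(\X,A_1,\dots,A_n)=\bigcap_j\Qut(\X,A_j)
\]
with a universal action $\alpha$ commuting with them \cite{BCE20,Daw24}. Universality means that any action commuting with all $A_j$ equals $(\id\otimes\pi)\alpha$ for a unique Hopf $*$-algebra morphism $\pi$. The Hopf $*$-algebra of this quantum group is the universal $*$-algebra generated by the entries of a matrix $U$ on $\ell^2(\X)$ subject to
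\begin{equation}\label{eq:pres}
U^*U=UU^*=1,\qquad m(U\otimes U)=Um,\qquad U\eta=\eta,\qquad UA_j=A_jU,
\end{equation}
where $\eta\in\ell^2(\X)$ is the unit.

A $*$-algebra is finitely presented as a $*$-algebra if and only if it is finitely presented as an algebra. In that case it has a finite presentation on any finite set of algebra generators.

\subsection{Actions by conjugation}

Representations $w\in B(H_w)\otimes\cO(\G)$ are always finite-dimensional and unitary, and $w\otimes v=w_{13}v_{23}$. We denote by $\cC(w)$ the span of the coefficients of $w$, and by $\End(w)$ its algebra of self-intertwiners. By Schur's lemma and the linear independence of the coefficients of inequivalent irreducible representations, the map
\begin{equation}\label{eq:PW}
\cC(w)^*\to\End(w)',\qquad\varphi\mapsto(\id\otimes\varphi)(w),
\end{equation}
is a linear bijection from the dual space of $\cC(w)$ onto the commutant of $\End(w)$.

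Put $\alpha_w(x)=w(x\otimes1)w^*$ for $x\in B(H_w)$. We recall the Woronowicz matrices \cite[Section 1.4]{NT13}. These are positive invertible operators $\rho_w\in B(H_w)$ such that $\alpha_w$ preserves $\Tr(\rho_w\,\cdot)$, every intertwiner $T$ from $w$ to $v$ satisfies $T\rho_w=\rho_vT$, and
\[
\rho_{w\otimes v}=\rho_w\otimes\rho_v,\qquad d(w):=\Tr\rho_w=\Tr\rho_w^{-1}\geq\dim H_w .
\]
All $\rho_w$ equal $1$ exactly when $\G$ is of Kac type. We set
\[
\psi_w=d(w)\Tr(\rho_w\,\cdot),\qquad\tau_w=d(w)^{-1}\Tr(\rho_w^{-1}\cdot).
\]
By Lemma \ref{lem:kraus}, $(B(H_w),\psi_w)$ is a finite quantum set, and $\alpha_w$ is an action on it. The map $x\mapsto x\otimes1$ intertwines $\alpha_w$ and $\alpha_{w\otimes v}$.

\section{A `coloured' theorem for finitely presented quantum groups}\label{sec:coloured}

Classically, an automorphism of $B(H)$ determines an implementing unitary only up to a scalar, and a distinguished vector can be used to fix that scalar. We begin with a quantum form of this remark.

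Call a representation $w$ \emph{pointed} if it comes with an invariant unit vector $\Omega$. In that case $1\in\cC(w)$. If $w$ and $v$ are pointed, then so is $w\otimes v$, and $\cC(w\otimes v)=\cC(w)\cC(v)$ contains both $\cC(w)$ and $\cC(v)$. Below, $\cN$ is a unital $*$-algebra. For a linear map $\gamma$ into $\cN$ we abbreviate $(\id\otimes\gamma)(w)$ to $\gamma(w)$.

\begin{lem}\label{lem:inner}
Let $w$ be a pointed representation on $H$. Let $\beta\colon B(H)\to B(H)\otimes\cN$ be a unital $*$-homomorphism fixing every element of $\End(w)$. Then there is a unique unital linear map $\gamma\colon\cC(w)\to\cN$ such that $\gamma(w)$ is unitary and $\beta(x)=\gamma(w)(x\otimes1)\gamma(w)^*$ for all $x$.
\end{lem}

\begin{proof}
The projection $p=|\Omega\rangle\langle\Omega|$ belongs to $\End(w)$, so $\beta(p)=p\otimes1$. For an orthonormal basis $(e_i)$ of $H$ put
\[
U=\sum_i\beta(|e_i\rangle\langle\Omega|)\,(|\Omega\rangle\langle e_i|\otimes1).
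\]
Testing on matrix units gives $U(x\otimes1)=\beta(x)U$. From $\beta(p)=p\otimes1$ we get $U^*U=1$, $UU^*=\beta(1)=1$ and $U(p\otimes1)=p\otimes1$. As $\beta$ fixes $\End(w)$, we have $U\in\End(w)'\otimes\cN$. By \eqref{eq:PW}, $U=\gamma(w)$ for some linear map $\gamma$. Taking the $(\Omega,\Omega)$ entry gives $\gamma(1)=1$.

Any $\gamma$ as in the statement satisfies $\gamma(w)(p\otimes1)=p\otimes1$. Hence $\gamma(w)(xp\otimes1)=\beta(x)(p\otimes1)$ for all $x$, and this determines $\gamma$.
\end{proof}

The next lemma turns compatibility with $x\mapsto x\otimes1$ into multiplicativity.

\begin{lem}\label{lem:mult}
Let $w,v$ be pointed. Let $\gamma\colon\cC(w)\to\cN$ and $\gamma'\colon\cC(w\otimes v)\to\cN$ be unital linear maps such that $U=\gamma(w)$ and $U'=\gamma'(w\otimes v)$ are unitary and
\[
U'(x\otimes1\otimes1)U'^*=U_{13}(x\otimes1\otimes1)U_{13}^*,\qquad x\in B(H_w).
\]
Then $\gamma'$ extends $\gamma$, the matrix $\gamma'(v)$ is unitary, and $\gamma'(ab)=\gamma'(a)\gamma'(b)$ for all $a\in\cC(w)$ and $b\in\cC(v)$.
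\end{lem}

\begin{proof}
The unitary $U_{13}^*U'$ commutes with $B(H_w)\otimes1\otimes1$. Hence $U'=U_{13}y_{23}$ for a unitary $y\in B(H_v)\otimes\cN$. Slicing the first leg with the vector state of the invariant vector gives $\gamma'(v)=y$. Slicing the second leg in the same way then gives $\gamma'(w)=U$. Thus $\gamma'(w_{13}v_{23})=\gamma'(w)_{13}\gamma'(v)_{23}$, and it remains to compare entries.
\end{proof}

We will also use the following observation. If $\gamma\colon\cO(\G)\to\cN$ is a unital algebra homomorphism and $\gamma(v)$ is unitary, then $\gamma(v^*)=\gamma(v)^{-1}=\gamma(v)^*$, so that
\begin{equation}\label{eq:star}
\gamma(b^*)=\gamma(b)^*,\qquad b\in\cC(v).
\end{equation}

\begin{prop}\label{prop:coloured}
Suppose that $\cO(\G)$ is finitely presented. Then there are a representation $w$ and reversible adjacency matrices $A_1,\dots,A_n$ on $\X=(B(H_w),\psi_w)$ such that $\G\cong\Qut(\X,A_1,\dots,A_n)$.
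\end{prop}

\begin{proof}
Choose a pointed representation $v$, on a space $V$, such that $\cC(v)$ generates $\cO(\G)$ as an algebra. Take a basis of $\cC(v)$ as the set of generators, and choose $r\geq1$ such that $\cO(\G)$ is defined by relations of degree at most $r$. Put
\[
H=\bigoplus_{j=0}^rV^{\otimes j},\qquad w=\bigoplus_{j=0}^rv^{\otimes j},\qquad H^-=\bigoplus_{j=0}^{r-1}V^{\otimes j}.
\]
Let $P$ be the projection onto $H^-$ and let $w^-$ be the restriction of $w$ to $H^-$. Both $w$ and $w^-$ are pointed by the summand $j=0$. We have $\cC(w)=\cC(v)^r$ and $\cC(w^-)=\cC(v)^{r-1}$. We identify $H^-\otimes V$ with the subspace $\bigoplus_{j=1}^rV^{\otimes j}$ of $H$, on which $w$ restricts to $w^-\otimes v$.

Let $(e_i)$ be an orthonormal basis of $V$ with $\rho_ve_i=\lambda_ie_i$. Define the creation operators $R_i\in B(H)$ by $R_i\xi=P\xi\otimes e_i$. Then $R_i^*R_j=\delta_{ij}P$ and $\rho_wR_i=\lambda_iR_i\rho_w$. Let $p_2,\dots,p_n$ be non-zero projections spanning $\End(w)$; they commute with $\rho_w$. By Lemma \ref{lem:kraus}, the maps
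\[
A_1(x)=\frac{\sum_iR_ixR_i^*}{\tau_w(P)}=\frac{PxP\otimes1_V}{\tau_w(P)},\qquad
A_j(x)=\frac{p_jxp_j}{\tau_w(p_j)}\quad(2\leq j\leq n)
\]
are reversible adjacency matrices. They commute with $\alpha_w$, because compressions to invariant subspaces, inclusions of the corresponding corners, and $x\mapsto x\otimes1$ are all equivariant. Let $\Hb=\Qut(\X,A_1,\dots,A_n)$, with universal action $\beta$. We obtain a Hopf $*$-algebra morphism $\pi\colon\cO(\Hb)\to\cO(\G)$ with $(\id\otimes\pi)\beta=\alpha_w$, and we now construct its inverse.

Each $p_j$ is a multiple of $A_j(1)$, so $\beta$ fixes $\End(w)$. Let $\gamma\colon\cC(w)\to\cO(\Hb)$ be given by Lemma \ref{lem:inner}. The unitary $\gamma(w)$ commutes with $\End(w)$. Its compressions $\gamma(w^-)$ and $\gamma(w^-\otimes v)$ are therefore unitary, and they implement $\beta$ on the corners $B(H^-)$ and $B(H^-\otimes V)$. For $x\in B(H^-)$, the identity $\beta(A_1x)=(A_1\otimes\id)\beta(x)$ is exactly the hypothesis of Lemma \ref{lem:mult} for $w^-$ and $v$. That lemma and induction give
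\[
\gamma(b_1\cdots b_j)=\gamma(b_1)\cdots\gamma(b_j),\qquad j\leq r,\quad b_1,\dots,b_j\in\cC(v).
\]
Since $\gamma$ is linear and unital, the images of the generators satisfy every relation of degree at most $r$ that holds in $\cO(\G)$. So $\gamma$ extends to an algebra homomorphism $\cO(\G)\to\cO(\Hb)$, which is a $*$-homomorphism by \eqref{eq:star}.

We now have $\beta=(\id\otimes\gamma)\alpha_w$. The coefficients of $\beta$ generate $\cO(\Hb)$, so $\gamma$ is surjective. The uniqueness in Lemma \ref{lem:inner}, applied to $\alpha_w$, shows that $\pi\gamma$ is the identity on $\cC(w)$, and hence on $\cO(\G)$. Thus $\pi$ is an isomorphism.
\end{proof}

\section{From a family of graphs to one regular graph}\label{sec:merge}

In \cite[Section 5]{BGMSW25} the vertex set is multiplied by an auxiliary classical set, whose points are then told apart by their degrees. For a regular graph the degree gives no information, so we use the element $(A\bullet A^2)(1)$ in its place. For a classical simple graph this is the function counting the oriented triangles through each vertex.

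\subsection{The auxiliary matrix algebra}

Fix $n\geq1$ and put $k=56n$. Let $\tau$ be the normalised trace of $M_k$, and let $\cD\subset M_k$ be the diagonal subalgebra.

\begin{lem}\label{lem:gadget}
There are unitaries $u_1,\dots,u_{2n},f\in\cD$ and a self-adjoint unitary $s\in M_k$ such that the family
\[
\cS=\{u_1,u_1^*,\dots,u_{2n},u_{2n}^*,f,f^*,s\}
\]
has the following properties:
\begin{enumerate}
\item[(a)] its $4n+3$ members, together with $1$, are orthonormal with respect to $\tau$;
\item[(b)] for $a,b,c\in\cS$ we have $\tau(abc)=0$ unless $a=b=c\in\{f,f^*\}$;
\item[(c)] the matrix $t=\overline{\tau(f^3)}f^3+\tau(f^3)f^{-3}$ has distinct diagonal entries;
\item[(d)] $\cD$ and $s\cD s$ generate $M_k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\sigma\in\C$ with $|\sigma|<1$, let $Z_\sigma$ be the set of roots of $z^7+\sigma z^4+\bar\sigma z^3+1$. At $z=e^{i\theta}$ this polynomial equals
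\[
2e^{7i\theta/2}\bigl(\cos(7\theta/2)+\operatorname{Re}(\sigma e^{i\theta/2})\bigr).
\]
The bracket has sign $(-1)^j$ at $\theta=2\pi j/7$ for $j=0,\dots,7$. So $Z_\sigma$ consists of seven distinct points of the unit circle. Newton's identities give
\begin{equation}\label{eq:newton}
\sum_{z\in Z_\sigma}z=\sum_{z\in Z_\sigma}z^2=0,\qquad\sum_{z\in Z_\sigma}z^3=-3\sigma .
\end{equation}

The seven points of $Z_0$ have distinct cubes. Choose distinct unimodular numbers $\omega_r$, $r\in\Z_{8n}$, so close to $1$ that $\mu=\sum_r\omega_r^3\neq0$ and the $k$ numbers $(z\omega_r)^3$ with $z\in Z_0$ are distinct. Then choose a unimodular $\nu$ such that the numbers $\operatorname{Re}(\nu z^3\omega_r^3)$ are still distinct; this excludes only finitely many $\nu$. Set $\sigma=-\varepsilon\bar\nu/\mu$ with $\varepsilon>0$ small. By continuity of the roots, the numbers $\operatorname{Re}(\nu z^3\omega_r^3)$ with $(z,r)\in Z_\sigma\times\Z_{8n}$ are distinct too.

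Identify $\cD$ with the functions on $Z_\sigma\times\Z_{8n}$, and define
\[
f(z,r)=z\omega_r,\qquad\chi(z,r)=e^{2\pi ir/(8n)},\qquad u_j=\chi^{2j-1}.
\]
The $u_j$ and $u_j^*$ are the $4n$ different odd powers of $\chi$. By \eqref{eq:newton} we have $\tau(f^3)=3\varepsilon\bar\nu/k$. Hence $t=(6\varepsilon/k)\operatorname{Re}(\nu f^3)$, which proves (c).

Next, split the $k$ basis vectors into four groups of equal size, so that $\C^k=\C^4\otimes\C^{14n}$. Let $e\in M_{14n}$ be the projection onto the constant vectors, and put
\[
s=\frac{i}{\sqrt3}\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}\otimes(1-2e).
\]
This is a self-adjoint unitary, and $s_{xy}\neq0$ exactly when the indices $x$ and $y$ lie in different groups. Given indices $y,y'$, choose $x$ in a group containing neither. Then $e_{yy}(se_{xx}s)e_{y'y'}$ is a non-zero multiple of $e_{yy'}$. This proves (d).

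Property (a) follows from the orthogonality of the powers of $\chi$, from \eqref{eq:newton}, and from $\tau(s\cD)=0$.

For (b), suppose first that $s$ occurs among $a,b,c$. If it occurs once or three times, then $\tau(abc)\in\tau(s\cD)=0$. If it occurs twice, the two occurrences are cyclically adjacent and cancel, and the remaining factor has trace zero. Now suppose that $a,b,c$ are diagonal. Let $l$ be the number of factors equal to $f$ minus the number equal to $f^*$, so that $abc$ is $z^l$ times a function of $r$. If $|l|\in\{1,2\}$, the trace vanishes by \eqref{eq:newton}. If $l=0$, then $abc$ is an odd power of $\chi$, and the trace vanishes again. The case $|l|=3$ is the stated exception.
\end{proof}

\subsection{The construction}

We equip $M_k$ with its tracial $1$-form $k\Tr$.

\begin{thm}\label{thm:merge}
Let $A_1,\dots,A_n$ be reversible adjacency matrices on a finite quantum set $\X$. Let $\X'$ be the quantum set with $C(\X')=C(\X)\otimes M_{56n}$ and the product $1$-form. Then there is a simple, connected, regular quantum graph $(\X',A)$ with
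\[
\Qut(\X',A)\cong\Qut(\X,A_1,\dots,A_n).
\]
\end{thm}

\begin{proof}
Put $A_{n+j}=J-A_j$ for $1\leq j\leq n$. With $\cS$ as in Lemma \ref{lem:gadget}, define
\[
A=\sum_{a\in\cS}E_a\otimes\Ad a,\qquad\text{where}\quad E_{u_j}=A_j,\quad E_{u_j^*}=A_j^*,\quad E_f=E_{f^*}=E_s=I.
\]
Each $E_a$ is an adjacency matrix. By (a) and \eqref{eq:schur}, the maps $\Ad a$ with $a\in\cS\cup\{1\}$ are mutually orthogonal non-zero Schur idempotents. In particular they are linearly independent. It follows that $A$ is an adjacency matrix with $A\bullet I=0$. It is self-adjoint because $E_{a^*}=E_a^*$ and $(\Ad a)^*=\Ad(a^*)$.

All members of $\cS$ other than $s$ are diagonal, and $\sum_{j=1}^{2n}(A_j+A_j^*)=2nJ$. Therefore
\begin{equation}\label{eq:diag}
A(x\otimes y)=\bigl(2n\psi(x)1+2x\bigr)\otimes y+x\otimes sys,\qquad x\in C(\X),\ y\in\cD.
\end{equation}
Taking $x=1$ and $y=1$ shows that the graph is regular, of degree $2n\psi(1)+3$.

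To prove connectedness, let $q$ be a projection satisfying \eqref{eq:conn}. Every summand of $A$ is completely positive, so $q$ satisfies \eqref{eq:conn} for each summand. Hence $(1-q)(1\otimes a)q=0$ for $a\in\{f,f^*,s\}$. So $q$ commutes with these elements $1\otimes a$, which generate $1\otimes M_k$ by (c) and (d). Thus $q=q_0\otimes1$. By \eqref{eq:diag}, condition \eqref{eq:conn} becomes $\psi(q_0)(1-q_0)=0$, so $q$ is $0$ or $1$.

It remains to identify the symmetries. Let $\beta$ be an action of a compact quantum group $\Hb$ on $\X'$ which commutes with $A$. By \eqref{eq:schur} and (b),
\[
(A\bullet A^2)(1)=\sum_{a,b,c\in\cS}\bigl(E_a\bullet(E_bE_c)\bigr)(1)\otimes\tau(a^*bc)\,a(bc)^*=1\otimes t,
\]
since only the two terms with $a^*=b=c\in\{f,f^*\}$ survive. So $1\otimes t$ is fixed, and by (c) all of $1\otimes\cD$ is fixed. Formula \eqref{eq:diag} with $x=1$ shows that $1\otimes s\cD s$ is fixed. By (d), $\beta$ fixes $1\otimes M_k$.

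Consequently $\beta(x\otimes1)$ commutes with $1\otimes M_k\otimes1$ for each $x\in C(\X)$, and so
\begin{equation}\label{eq:split}
\beta(x\otimes y)=\alpha(x)_{13}(1\otimes y\otimes1)
\end{equation}
for a unique action $\alpha$ of $\Hb$ on $\X$. Conversely, \eqref{eq:split} defines an action $\beta$ on $\X'$ for every action $\alpha$ on $\X$. As the maps $\Ad a$ are linearly independent, this $\beta$ commutes with $A$ if and only if $\alpha$ commutes with all the $E_a$. That happens if and only if $\alpha$ commutes with $A_1,\dots,A_n$. The two quantum groups therefore have the same universal property.
\end{proof}

We can now prove Theorem \ref{thmA}.

\begin{thm}\label{thm:main}
The quantum automorphism group of a finite quantum graph has a finitely presented Hopf $*$-algebra, and it is of Kac type if the graph is tracial. Conversely, if $\cO(\G)$ is finitely presented, then $\G$ is the quantum automorphism group of a simple, connected, regular quantum graph on a full matrix algebra, which is tracial if $\G$ is of Kac type.
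\end{thm}

\begin{proof}
The presentation \eqref{eq:pres} is finite. In the tracial case $\ell^2(\X)$ has an orthonormal basis of self-adjoint elements. In this basis the unitary $U$ has self-adjoint entries, so the antipode transposes $U$ and is involutive.

For the converse, apply Theorem \ref{thm:merge} to the family given by Proposition \ref{prop:coloured}. The resulting algebra is $B(H_w)\otimes M_{56n}$, and its $1$-form is a trace when $\rho_w=1$.
\end{proof}

\subsection{Examples and limitations}

The quantum groups $O_F^+$, $U_F^+$ and $SU_q(n)$ are defined by finitely many relations, so Theorem \ref{thm:main} applies to them. The commutative and cocommutative cases read as follows.

\begin{cor}\label{cor:examples}
A compact group $G$ is the quantum automorphism group of a finite quantum graph if and only if it is a Lie group. The dual of a discrete group $\Gamma$ is the quantum automorphism group of a finite quantum graph if and only if $\Gamma$ is finitely presented.
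\end{cor}

\begin{proof}
The algebra $\cO(G)$ is finitely generated exactly when $G$ is a Lie group. It is then finitely presented by Hilbert's basis theorem.

For the second claim we recall why $\C[\Gamma]$ is finitely presented only if $\Gamma$ is, the converse being clear. The supports of finitely many generators of $\C[\Gamma]$ generate $\Gamma$. So $\Gamma=F/R$ with $F$ free of finite rank. The kernel of $\C[F]\to\C[\Gamma]$ is a finitely generated ideal, and it is generated by the elements $r-1$ with $r\in R$. Finitely many of these suffice, and the corresponding elements $r$ normally generate $R$.
\end{proof}

For example, the lamplighter group $\Z_2\wr\Z$ is finitely generated but not finitely presented. Its dual is a compact matrix quantum group of Kac type which no finite quantum graph realises.

Frucht \cite{Fru49} showed that cubic graphs suffice for finite groups. No such bound on the degree can be added to the tracial part of Theorem \ref{thm:main}.

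\begin{prop}
Let $n\geq3$. If $(\X,A)$ is a finite, undirected, tracial quantum graph with $\Qut(\X,A)\cong SU(n)$, then $\|A(1)\|\geq n$.
\end{prop}

\begin{proof}
Write $C(\X)=\bigoplus_iB(H_i)$, with block units $1_i$ and $n_i=\dim H_i$. Put $d=\|A(1)\|$. Write each block $A_{ij}\colon B(H_j)\to B(H_i)$ as $\sum\Ad a$, with non-zero Kraus operators $a$ that are orthogonal for the trace. Their span $S_{ij}$ depends only on $A_{ij}$, and \eqref{eq:schur} forces $\Tr(a^*a)=n_j$. Hence
\[
n_in_j\dim S_{ij}=\langle1_i,A1_j\rangle=\langle A1_i,1_j\rangle\leq d\min(n_i^2,n_j^2),
\]
so $\dim S_{ij}\leq d$.

The group $SU(n)$ is connected and simply connected. It therefore preserves each block and acts on it by conjugation with a unitary representation $w_i$. Each $S_{ij}$ is invariant under $a\mapsto w_i(g)aw_j(g)^*$. Suppose that $d<n$. Non-trivial representations of $SU(n)$ have dimension at least $n$, so all Kraus operators are intertwiners. By faithfulness, some $w_i$ contains an irreducible representation $\pi$ of dimension $l\geq3$.

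Let $g_1,\dots,g_l$ generate a free group $F$. On every $H_i$, replace each copy of $\pi$ by the representation $\operatorname{diag}(g_1,\dots,g_l)$ of $\widehat F$, and let $\widehat F$ act trivially on the other isotypic components. The Kraus operators are still intertwiners, so conjugation gives an action of $\widehat F$ on $\X$ commuting with $A$. Its coefficients $g_1g_2^{-1}$ and $g_1g_3^{-1}$ do not commute. This contradicts the commutativity of $\cO(SU(n))$.
\end{proof}

\section{Locally finite quantum graphs}\label{sec:infinite}

An infinite graph has room to impose infinitely many relations, one at each distance from a root. We first specify the setting; compare \cite{Was24,Rol24}.

Let $M=\prod_iM_i$ be a von Neumann algebraic product of matrix algebras, each with a $1$-form. Let $M_c$ be its ideal of finitely supported elements. A \emph{simple locally finite quantum graph} on $M$ is a linear map $A\colon M_c\to M_c$ whose blocks $A_{ij}\colon M_j\to M_i$ are $*$-preserving Schur idempotents with $A_{ij}^*=A_{ji}$ and $A_{ii}\bullet I=0$. Every row and column has only finitely many non-zero blocks. So $A(x)$ is defined blockwise for all $x\in M$, and connectedness is defined by \eqref{eq:conn}. The graph has \emph{bounded degree} if $D=A(1)$ is bounded.

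Let $\cN$ be a von Neumann algebra. A normal unital $*$-homomorphism $\beta\colon M\to M\mathbin{\bar\otimes}\cN$ \emph{commutes with $A$} if, for all $i$,
\begin{equation}\label{eq:comm}
\beta(Ax)_i=\sum_j(A_{ij}\otimes\id)(\beta(x)_j),\qquad x\in M_c .
\end{equation}

\begin{lem}\label{lem:degree}
If $\beta$ commutes with $A$, then it fixes every spectral projection of $D$.
\end{lem}

\begin{proof}
Fix two blocks $i$ and $l$. In \eqref{eq:comm} take $x=1_F$, the unit of a finite set $F$ of blocks, and multiply on the right by $\beta(1_l)_i$. For large $F$ the left side equals $\beta(D1_l)_i$. By normality, the right side tends to $(D_i\otimes1)\beta(1_l)_i$ as $F$ increases. Since $\beta$ is multiplicative, it follows that
\[
\beta(\varphi(D)1_l)_i=(\varphi(D_i)\otimes1)\beta(1_l)_i
\]
for all polynomials $\varphi$. The spectra of $D_i$ and $D_l$ are finite, so the same holds for all functions $\varphi$. Take an indicator function and sum over $l$.
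\end{proof}

\begin{thm}\label{thm:infinite}
Let $\G$ be a compact quantum group with $\Irr(\G)$ countable. There are a simple, connected, locally finite quantum graph $(M,A)$ and a faithful action $\alpha$ of $\G$ on $M$, preserving each block with its $1$-form and commuting with $A$, with the following property. Every normal unital $*$-homomorphism $\beta\colon M\to M\mathbin{\bar\otimes}\cN$ commuting with $A$ satisfies
\[
\beta=(\id\otimes\gamma)\alpha\quad\text{on }M_c
\]
for a unique unital $*$-homomorphism $\gamma\colon\cO(\G)\to\cN$. The graph is tracial if $\G$ is of Kac type. It can be chosen of bounded degree if $\G$ is a compact matrix quantum group.
\end{thm}

When $\beta$ is an action of a locally compact quantum group, the uniqueness forces $\gamma$ to intertwine the comultiplications. Thus $\G$ is the universal quantum group acting on $(M,A)$, which is the assertion of Theorem \ref{thmB}.

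\begin{proof}
\emph{Construction.} Choose pointed representations $v_1,v_2,\dots$ of dimension at least $2$ such that the spaces $\cC(v_j)$ increase and their union generates $\cO(\G)$ as an algebra. For a compact matrix quantum group take a constant sequence. Let $w_j=v_1\otimes\dots\otimes v_j$, acting on $H_j$, with $H_0=\C$. The actions $\alpha_{w_j}$ are the finite stages of a product-type action, as in \cite{KNW92}.

For $l\geq1$ the representation $w_l$ is reducible. So $\End(w_l)$ is spanned by a finite non-empty set $F_l$ of projections different from $0$ and $1$. List the elements of $F_1,F_2,\dots$ in this order as $q_1,q_2,\dots$. Then $q_j\in F_l$ for some $l\leq j$, and we may form $q_j\otimes1\in\End(w_j)$. Choose $p_j\in\{q_j\otimes1,\,1-q_j\otimes1\}$ with $\tau_{w_j}(p_j)\geq1/2$, and put $p_0=1$. The numbers $c_j=\tau_{w_j}(p_j)^{-1}$ satisfy
\[
c_0=1,\qquad1<c_j\leq2\quad(j\geq1).
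\]

The blocks of $M$ are $B_j=B(H_j)$ and $B_j'=B(p_jH_j)$ for $j\geq0$, with units $e_j$ and $e_j'$. They carry the $1$-forms and the conjugation actions of $w_j$ and of its restriction to $p_jH_j$. This defines $\alpha$. It is faithful, since $\alpha_{w_j}(|\xi\rangle\langle\Omega|)=w_j(|\xi\rangle\langle\Omega|\otimes1)$ for all $\xi\in H_j$.

Let $\iota_j\colon B_j\to B_{j+1}$ be the map $x\mapsto x\otimes1$, and let $\kappa_j\colon B_j'\to B_j$ be the corner inclusion. Their adjoints are
\[
\iota_j^*=\id\otimes\psi_{v_{j+1}},\qquad\kappa_j^*(x)=c_j\,p_jxp_j .
\]
Any homomorphism $\theta$ satisfies $\theta\bullet\theta=\theta mm^*=\theta$. So these four maps are Schur idempotents, and they are positive and equivariant. Hence
\[
A=\sum_{j\geq0}(\iota_j+\iota_j^*+\kappa_j+\kappa_j^*)
\]
is a simple locally finite quantum graph commuting with $\alpha$. Its degree $D$ equals $c_j$ on $B_j'$. On $B_j$ it lies between $d(v_{j+1})^2\geq4$ and $d(v_{j+1})^2+2$. The last two claims of the theorem follow.

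\emph{Connectedness.} Let $q\neq0$ be a projection satisfying \eqref{eq:conn}. Each summand of $A$ then maps $q$ into $qMq$. The maps $\kappa_j$ and $\iota_j^*$ do not kill non-zero positive elements. Following them downwards, we find that $q$ has a non-zero component in $B_0=\C$, so $q\geq e_0$. If $q\geq e_j$, then applying $\iota_j$ and $\kappa_j^*$ gives $q\geq e_{j+1}+e_j'$. Hence $q=1$.

\emph{Universality.} Let $\beta$ commute with $A$. By Lemma \ref{lem:degree} it fixes $e_0'$ and $e=\sum_je_j$, the spectral projections of $D$ for $\{1\}$ and $[4,\infty)$. By \eqref{eq:comm}, $A$ maps fixed elements of $M_c$ to fixed elements. We have
\[
A(e_j')=p_j\in B_j,\qquad eA(e_j)=e_{j+1}+d(v_j)^2e_{j-1},\qquad(1-e)A(e_j)=c_je_j',
\]
where the term with $e_{j-1}$ is absent for $j=0$. Starting from $e_0=A(e_0')$, induction shows that all $e_j$, $e_j'$ and $p_j$ are fixed. So $\beta$ restricts to unital $*$-homomorphisms $\beta_j\colon B_j\to B_j\otimes\cN$ and $\beta_j'\colon B_j'\to B_j'\otimes\cN$. By \eqref{eq:comm}, the maps $\iota_j$ and $\kappa_j$ intertwine these restrictions.

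The maps $\iota_j$ are unital and injective, and all $p_j$ are fixed. Hence $\beta_l$ fixes $F_l$, and therefore $\End(w_l)$, for every $l$. Lemma \ref{lem:inner} provides maps $\gamma_l\colon\cC(w_l)\to\cN$. By Lemma \ref{lem:mult} each extends the previous one, so they define a unital linear map $\gamma$ on $\bigcup_l\cC(w_l)=\cO(\G)$.

Let $a\in\cO(\G)$ and $b\in\bigcup_j\cC(v_j)$. For large $l$ we have $a\in\cC(w_l)$ and $b\in\cC(v_{l+1})$, so Lemma \ref{lem:mult} gives $\gamma(ab)=\gamma(a)\gamma(b)$. Thus $\gamma$ is a homomorphism, and it is a $*$-homomorphism by \eqref{eq:star}. The identity $\beta=(\id\otimes\gamma)\alpha$ holds on $B_j$ by construction. It holds on $B_j'$ because $\kappa_j$ is injective. The uniqueness of $\gamma$ follows from Lemma \ref{lem:inner}.
\end{proof}

\section{Quantum graphs with few vertices -- finite quantum groups}\label{sec:small}

Let $\G$ be a finite quantum group of order $n$. Its Haar functional $\psi$, normalised by $\psi(1)=n$, is the tracial $1$-form on $C(\G)$. Write $T_x=x\star(\cdot)$ for left convolution by $x\in C(\G)$. We use the following facts from \cite[Section 4]{Was24} and \cite[Sections 3 and 4]{BGMSW25}.
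\begin{itemize}
\item We have $T_xT_y=T_{x\star y}$, $T_x\bullet T_y=T_{xy}$ and $T_1=J$.
\item For a projection $P$, the map $T_P$ is an adjacency matrix with $T_P(1)=T_P^*(1)=\psi(P)1$.
\item The comultiplication is the universal action on $C(\G)$ commuting with all $T_x$ \cite[Lemmas 3.3 and 4.2]{BGMSW25}.
\end{itemize}
The characters of $C(\G)$ form a group $\Gamma$, with neutral element $e$. Their support projections $\delta_g$ are the units of the one-dimensional blocks. They satisfy $\delta_g\star\delta_h=\delta_{gh}$ and $T_{\delta_e}=I$.

The construction in \cite{BGMSW25} uses at least $n-1$ Cayley graphs. We show that three are enough, by combining two classical ideas. One is Babai's use of a path through a minimal generating set \cite{Bab74}. The other is that three projections generate a matrix algebra \cite{Dav55}.

\begin{lem}\label{lem:three}
There are projections $P_1,P_2,P_3\leq1-\delta_e$ such that the only subspace of $C(\G)$ which contains $1,\delta_e,P_1,P_2,P_3$ and is closed under multiplication and convolution is $C(\G)$.
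\end{lem}

\begin{proof}
We define the $P_i$ block by block. Let $\{g_1,\dots,g_l\}$ be a minimal generating set of $\Gamma$. On the one-dimensional blocks, let $P_i$ be the indicator function of $S_i$, where
\[
S_1=\{g_1\},\qquad S_2=\{g_1,\dots,g_l\},\qquad S_3=\{g_j^{-1}g_{j+1}:1\leq j<l\}.
\]
If $\Gamma$ is trivial, take all three sets empty.

On a block of size at least $2$, with standard basis $(\xi_j)$, let $P_1$ be the projection onto the span of $\xi_1+\xi_2,\ \xi_3+\xi_4,\dots$. Let $P_2$ be the projection onto the span of $\xi_2+\xi_3,\ \xi_4+\xi_5,\dots$. Their sum is tridiagonal with non-zero entries next to the diagonal, so it has simple spectrum. Let $P_3$ be the rank one projection onto a cyclic vector of $P_1+P_2$. The three projections then generate the block. Cyclic vectors are dense and $P_1+P_2$ is not scalar, so we can arrange that $\Tr((P_1+P_2)P_3)$ takes different values on different blocks of size at least $2$.

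Let $\mathcal R$ be a subspace as in the statement. The blocks of size at least $2$ give irreducible representations of the algebra generated by the $P_i$. These are inequivalent to each other and to all characters. Hence $\mathcal R$ contains each of these blocks, and so it also contains the indicator functions $1_{S_i}$.

Suppose that $\delta_{g_1},\dots,\delta_{g_i}\in\mathcal R$ with $i<l$. Then $\mathcal R$ contains $(\delta_{g_i}\star1_{S_3})1_{S_2}$, the indicator function of $g_iS_3\cap S_2$. If $g_ig_j^{-1}g_{j+1}=g_h$, then minimality forces both $j$ and $j+1$ to lie in $\{i,h\}$, so $h=i\pm1$. The intersection is therefore $\{g_{i+1}\}$ or $\{g_{i-1},g_{i+1}\}$, and $\delta_{g_{i+1}}\in\mathcal R$. By induction $\mathcal R$ contains all $\delta_{g_i}$. Taking convolutions, it contains all $\delta_g$.
\end{proof}

\begin{thm}\label{thm:linear}
If $\G$ is a finite quantum group of order $n\geq4$, then $\G$ is the quantum automorphism group of a simple, connected, tracial quantum graph on $C(\G)^{\oplus4}$.
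\end{thm}

\begin{proof}
Take the projections of Lemma \ref{lem:three}, and put $A_i=T_{P_i}$ and $d_i=\psi(P_i)$. The conclusion of the lemma is unchanged if we permute the $P_i$ or replace $P_i$ by $1-\delta_e-P_i$. We may thus assume that $d_1\geq d_2\geq d_3\geq(n-1)/2$. Set
\[
A=\begin{pmatrix}
0&I&I&I\\
I&0&A_3&A_2\\
I&A_3^*&0&A_1+I\\
I&A_2^*&A_1^*+I&J-I
\end{pmatrix}.
\]
All entries are adjacency matrices and the diagonal ones have no loops, so $A$ defines a simple graph. Suppose that a projection satisfies \eqref{eq:conn}. The first row and column force its four components to coincide, and the entry $J-I$ forces them to be $0$ or $1$. So the graph is connected.

As in \cite[Section 5]{BGMSW25}, we separate the summands by their degrees. These are
\[
3<1+d_2+d_3<2+d_1+d_3<n+1+d_1+d_2,
\]
where the first inequality uses $n\geq4$. An action commuting with $A$ fixes the spectral projections of $A(1)$, so it splits into four actions on $C(\G)$. The first row of $A$ shows that these coincide. Thus actions commuting with $A$ correspond exactly to actions $\beta$ on $C(\G)$ commuting with $A_1,A_2,A_3$.

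For such a $\beta$, the space of all $x$ for which $T_x$ commutes with $\beta$ satisfies the conditions of Lemma \ref{lem:three}. So $\beta$ commutes with every $T_x$. The universal action with this property is the comultiplication of $\G$.
\end{proof}

\end{document}
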